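# Inner product sets by interpolation: short proofs of Nozaki's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki bounded the size of inside $s$-inner product sets on concentric spheres, with a sharper bound for antipodal sets. He also showed that no $2$- or $3$-inner product set on two spheres attains the general bound. We derive all these results from one elementary interpolation lemma. The antipodal bound follows by taking even or odd parts. The non-existence theorems follow from four substitutions into the Lagrange interpolation formula, and this argument works for every $s\ge2$ and any number $p\ge 2$ of spheres. No external result is used.

## 1. Statements and previous work

Let $X\subset\mathbb R^d$ be finite. Let
$$S=\{\xi\in\mathbb R^d:\ \|\xi\|=\|x\|\text{ for some }x\in X\}$$
be the union of concentric spheres that supports $X$, where $\{0\}$ counts as a sphere. Put $\varepsilon=1$ if $0\in X$, and $\varepsilon=0$ otherwise. Define
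$$A(X)=\{\langle x,y\rangle: x,y\in X,\ x\ne y\},\qquad
B(x)=\{\langle x,y\rangle: y\in X,\ y\neq x,\ \|y\|\le\|x\|\}.$$

The set $X$ is an *$s$-inner product set* if $|A(X)|=s$. It is an *inside $s$-inner product set* if $|B(x)|\le s$ for all $x\in X$, which is a weaker condition. It is *antipodal* if $X=-X$.

Let $\mathcal P_l(S)$ be the space of restrictions to $S$ of real polynomials of degree at most $l$. Let $\mathcal P_l^*(S)$ be the subspace spanned by the monomials of degrees $l,l-2,l-4,\dots$.

**Theorem 1** (Nozaki [7, Theorem 3.1]). *Let $X$ be an inside $s$-inner product set.*

*(a) We have $|X|\le\dim\mathcal P_s(S)$.*

*(b) If $X$ is antipodal, then $|X|\le 2\dim\mathcal P^*_{s-1}(S)+(-1)^s\varepsilon$.*

Part (b) contains both cases stated in [7]: $s$ even, and $s$ odd with $0\notin X$.

**Theorem 2.** *Let $d\ge2$ and $s\ge2$. If $X$ is an $s$-inner product set with $|X|=\dim\mathcal P_s(S)$, then $S$ is a single sphere.*

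In [7], a non-antipodal set is called *tight* when $|X|=\dim\mathcal P_s(S)$. Nozaki's non-existence theorems [7, Theorems 4.8 and 4.9] say that for $d\ge2$ and $s\in\{2,3\}$, no non-antipodal tight $s$-inner product set is supported by exactly two spheres. Both are special cases of Theorem 2.

### Previously known results

On a single sphere, the bounds for $s$-inner product sets are due to Delsarte, Goethals and Seidel [2], who also proved that the extremal sets are tight spherical designs. For vectors of arbitrary lengths, Deza and Frankl [4, Theorem 1.4] proved that $|X|\le\binom{d+s}{s}$. Nozaki [7] obtained Theorem 1 by Koornwinder's polynomial method [5]. I know of no simpler proofs of Nozaki's theorems than those in [7], and of no earlier proof of Theorem 2 in general.

### What is new

**The upper bounds need only one construction.** In [7], part (b) has its own proof. That proof selects a point from each antipodal pair, counts squared inner products, and builds a second family of polynomials with a parity-dependent factor. It then enlarges the polynomial space to accommodate the origin and repeats the independence argument. None of these steps is needed here, because (b) is the even or odd part of the statement that proves (a).

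**The non-existence theorems need no design theory.** The proof in [7] uses Rankin's bound [9] and Sylvester's law of inertia to list the possible sizes of the two layers. It then excludes nine cases, using:

- the theory of tight spherical designs [2] and their moment identities;
- the bounds of Musin [6] and Nozaki–Shinohara [8];
- the non-existence of tight spherical $6$-designs for $d\ge3$ [1].

Section 3 replaces all of this with one identity. It also removes the restrictions on $s$ and on the number of spheres.

**What is borrowed.** The product polynomial in the lemma below is the one used by Nozaki, following Koornwinder, and the induction is a form of his triangularity argument. I claim no new idea for part (a) alone. Splitting polynomials by parity is standard in the study of antipodal designs (see [3]). Exploiting the basis that arises in the case of equality is also classical (see [2, 8]).

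## 2. The upper bounds

**Lemma.** *Every real function $g$ on an inside $s$-inner product set $X$ is the restriction of a polynomial of degree at most $s$.*

*Proof.* We use induction on $|X|$, the empty set being trivial. Let $x$ be a longest vector of $X$. The polynomial
$$\xi\mapsto\prod_{\alpha\in B(x)}\bigl(\langle x,\xi\rangle-\alpha\bigr)$$
has degree at most $s$ and vanishes on $X\setminus\{x\}$. It is nonzero at $x$, since $\langle x,y\rangle<\|x\|^2$ whenever $y\ne x$ and $\|y\|\le\|x\|$. The set $X\setminus\{x\}$ is again an inside $s$-inner product set. So we can interpolate $g$ there, and then add a multiple of this polynomial to correct the value at $x$. ∎

**Proof of Theorem 1.** By the lemma, the restriction map $\mathcal P_s(S)\to\mathbb R^X$ is onto. This proves (a).

For (b), put $\sigma=(-1)^{s-1}$. The functions $g$ on $X$ with $g(-x)=\sigma g(x)$ form a space of dimension $(|X|+\sigma\varepsilon)/2$. If $f\in\mathcal P_s(S)$ interpolates such a $g$, then so does
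$$\tfrac12\bigl(f(\xi)+\sigma f(-\xi)\bigr)\in\mathcal P^*_{s-1}(S).$$
Hence $(|X|+\sigma\varepsilon)/2\le\dim\mathcal P^*_{s-1}(S)$, which is (b). ∎

## 3. The case of equality

**Proof of Theorem 2.** Put $F(t)=\prod_{\alpha\in A(X)}(t-\alpha)$, a monic polynomial of degree $s$. All sums below run over the nonzero $x\in X$.

**Step 1: the Lagrange formula.** The restriction map $\mathcal P_s(S)\to\mathbb R^X$ is onto by the lemma. The two dimensions agree, so it is also injective.

Let $x\in X$ be nonzero. The function $\xi\mapsto F(\langle x,\xi\rangle)$ vanishes on $X\setminus\{x\}$. It does not vanish identically on $S$, because $\langle x,\xi\rangle$ takes infinitely many values there when $d\ge2$. By injectivity it is nonzero at $x$, so we may set $w_x=1/F(\|x\|^2)$.

For every polynomial $f$ of degree at most $s$ with $f(0)=0$, we now have
$$f(\xi)=\sum_x w_x\,f(x)\,F(\langle x,\xi\rangle)\qquad(\xi\in S),\tag{1}$$
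because both sides lie in $\mathcal P_s(S)$ and agree on $X$. By linearity, $f$ may have complex coefficients.

**Step 2: there is only one positive radius.** Let $r>0$ be the radius of any sphere in $S$, and take $\xi=(r\cos\theta,r\sin\theta,0,\dots,0)$. Write $z=z(x)=x_1+ix_2$, so that
$$z(\xi)=re^{i\theta},\qquad \langle x,\xi\rangle=\tfrac r2\bigl(\bar z e^{i\theta}+ze^{-i\theta}\bigr).$$
Let $c$ be the coefficient of $t^{s-2}$ in $F$. The power $\langle x,\xi\rangle^k$ involves only the frequencies $k,k-2,\dots,-k$. So by the binomial theorem, the coefficients of $e^{is\theta}$ and $e^{i(s-2)\theta}$ in $F(\langle x,\xi\rangle)$ are, respectively,
$$(r/2)^s\,\bar z^{\,s}\qquad\text{and}\qquad s\,(r/2)^s\,\bar z^{\,s-1}z+c\,(r/2)^{s-2}\,\bar z^{\,s-2}.$$

Put $M_k=2^{-k}\sum_x w_x|z(x)|^{2k}$. In (1), take $f=z^s$ and compare coefficients of $e^{is\theta}$. Then take $f=z^{s-1}\bar z$ and compare coefficients of $e^{i(s-2)\theta}$. We get
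$$r^s=M_s\,r^s,\qquad r^s=sM_s\,r^s+2cM_{s-1}\,r^{s-2}.$$
Thus $M_s=1$ and
$$(s-1)\,r^2=-2cM_{s-1}.$$
The right side does not depend on which sphere was chosen, and $s\ge2$. So $S$ has only one positive radius. After rescaling $X$, we may assume that this radius is $1$. Then all the $w_x$ equal the same nonzero number $w$.

**Step 3: the origin is absent.** Suppose that $0\in X$. Then $F(0)=0$, so the even part of $F$ has the form $t^2Q(t)$, with $Q$ even and of degree at most $s-2$. When $f$ is even, averaging (1) over $\xi$ and $-\xi$ gives
$$f(\xi)=w\sum_x f(x)\,t_x^2\,Q(t_x),\qquad\text{where } t_x=\langle x,\xi\rangle.\tag{2}$$

Taking $f(\eta)=\|\eta\|^2$ shows that $Q\ne0$. Since $d\ge2$, we can therefore fix a unit vector $\xi$ such that $0<t_x<1$ and $Q(t_x)\ne0$ for at least one $x$. Now take
$$f(\eta)=\bigl(\|\eta\|^2-\langle\eta,\xi\rangle^2\bigr)\,Q(\langle\eta,\xi\rangle).$$
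This polynomial is even, has degree at most $s$, and vanishes at both $0$ and $\xi$. So (2) gives
$$0=\sum_x(1-t_x^2)\,t_x^2\,Q(t_x)^2 .$$
Every term is nonnegative and at least one is positive, a contradiction. Hence $S$ is a single sphere. ∎

## 4. A consequence, and sharpness

Theorem 2 shows that, for $d,s\ge2$, no $s$-inner product set attains the Deza–Frankl bound.

**Corollary.** *If $d,s\ge2$, then every $s$-inner product set in $\mathbb R^d$ has at most $\binom{d+s}{s}-1$ points.*

*Proof.* If $S$ consists of two or more spheres, Theorems 1 and 2 give $|X|<\dim\mathcal P_s(S)\le\binom{d+s}{s}$. If $S$ is one sphere of radius $r$, then $\|\xi\|^2-r^2$ vanishes on $S$, so $|X|\le\dim\mathcal P_s(S)<\binom{d+s}{s}$. ∎

For $s=2$, the corollary says that the bound $d(d+3)/2$ for spherical two-distance sets holds for $2$-inner product sets with arbitrary lengths. This bound is attained for $d=2,6,22$ [2].

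The hypotheses of Theorem 2 cannot be dropped. Each of the following sets has $|X|=\dim\mathcal P_s(S)$ and lies on more than one sphere.

- For $s=1$, take $\{0,e_1,\dots,e_d\}$, where $e_1,\dots,e_d$ is an orthonormal basis.
- For $d=1$ and $s=2$, take $\{0,1,2\}$.
- For an inside $2$-inner product set in the plane, take the six vectors $u_i$ and $-2u_i$, where $u_1,u_2,u_3$ are unit vectors at mutual angles $2\pi/3$ (see [7, Table 1]).
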